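\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\KK}{\mathfrak K}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\wA}{\widehat A}
\newcommand{\wC}{\widehat C}
\newcommand{\ws}{\widehat\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{On sparse drift estimation in Ornstein-Uhlenbeck models: oracle inequalities without ergodicity and the exact minimax constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Lasso and Dantzig estimators of the drift of a $d$-dimensional Ornstein-Uhlenbeck process observed on $[0,T]$. We prove an oracle inequality with leading constant one that holds for every drift matrix and every $T$. If the drift has $s\ge d$ non-zero entries, both estimators reach the rate $s\log(ed^2/s)/T$ once $T$ is of order $(s/d)\log(ed^2/s)$, and no mixing rate enters the bounds. This improves the results of \cite{CMP20} and \cite{DS24}. We also find the optimal observation time for the restricted eigenvalue property and, under row sparsity, the exact asymptotic minimax constant.
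\end{abstract}

\section{Introduction}\label{sec1}

Penalised likelihood methods are now a standard tool for diffusions with many components. Their analysis usually starts by showing that the empirical covariance matrix is close to its mean, which takes many mixing times. Large interacting systems often mix slowly, so it matters whether this waiting time is needed.

We examine the question for the $d$-dimensional Ornstein-Uhlenbeck model
\begin{equation}\label{OU}
dX_t=-A_0X_t\,dt+dW_t,\qquad t\in[0,T],
\end{equation}
where $W$ is a standard Brownian motion, the whole path is observed, and the unknown matrix $A_0$ has at most $s$ non-zero entries.

The Lasso for \eqref{OU} was analysed by Ga\"iffas and Matulewicz \cite{GM19} under row sparsity and a concentration hypothesis. Cio\l ek, Marushkevych and Podolskij \cite{CMP20} verified this hypothesis when $X$ is stationary and $A_0$ is diagonalisable. Let $\kk$, $\KK$ and $\mm$ be the smallest eigenvalue, the largest eigenvalue and the largest diagonal entry of the stationary covariance. Let $\mathfrak r_0$ be the smallest real part of an eigenvalue of $A_0$, and $\mathfrak p_0$ the condition number of its eigenbasis. The main results of \cite{CMP20} are oracle inequalities with leading constant $1+\gamma$ for the Lasso and Dantzig estimators, and a squared Frobenius error of order $\mm\kk^{-2}s\log(d/\epsilon_0)/T$. They hold with probability $1-\epsilon_0$ if
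\begin{equation}\label{oldT}
T\gtrsim\frac{\mathfrak p_0\KK^2}{\mathfrak r_0\kk^2}\Big(s\log\frac{ed^2}{s}+\log\frac1{\epsilon_0}\Big),
\end{equation}
where necessarily $s\ge d$. Dexheimer and Strauch \cite{DS24} obtained the bound $\KK\kk^{-2}s\log(ed^2/s)/T$, also for L\'evy noise, and showed that its order in $(s,d,T)$ is minimax. Marushkevych and Wallbrink \cite{MW26} allow Jordan blocks and fractional noise under exponential stability. Both papers need $T$ at least of order $d$, with constants that depend on the speed of mixing.

Our contribution has three parts. First, we remove ergodicity, diagonalisability and condition \eqref{oldT} from the oracle inequality, and reduce its leading constant to one (Theorem \ref{Lassothm}). With data-driven weights, both estimators attain the rate $s\log(ed^2/s)/T$ as soon as $T\gtrsim\kk(s/d)\log(ed^2/s)$. The constants involve only $\kk$, $\mm$ and the row norms of $A_0$ (Corollary \ref{rates}). For example, let $A_0$ be the Laplacian of a bounded degree expander plus $d^{-1}I$. Then $\kk\asymp\mm\asymp1$ and $\KK\asymp1/\mathfrak r_0=d$. Condition \eqref{oldT} asks for $T\gtrsim d^4\log d$, whereas $T\gtrsim\log d$ suffices.

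Second, we show that $\mm r\log d$ is the right order of time for the restricted eigenvalue property at sparsity $r$ (Corollary \ref{corRE} and Proposition \ref{RElower}).

Third, we consider the best possible error when each row has at most $r$ non-zero off-diagonal entries. It equals
\[
(2+o(1))\,\frac{dr\log(d/r)}{\kk T}
\]
if $T\gg\mm r\log^2d$ and $(\mm/\kk)\log d=(d/r)^{o(1)}$ (Theorem \ref{minimax}). Thus the Lasso loses a factor $\mm/\kk$. A modified Dantzig estimator avoids this loss for any value of $\mm/\kk$, and after thresholding it attains the constant $2$. It needs a longer observation time, polynomial in $r$, $\mm/\kk$ and $\log d$. We do not know whether a computationally efficient method attains the constant in the full range.

Section \ref{sec2} fixes the setting and defines the estimators. The probabilistic estimates are in Section \ref{sec3}, and the oracle inequality and error bounds in Section \ref{sec4}. Section \ref{sec5} treats optimality. The longer proofs are deferred to Section \ref{sec6}.

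\section{The model, notation and main definitions}\label{sec2}

\subsection{Notation}
For vectors and matrices, $\|\cdot\|_p$ is the entrywise $l_p$-norm, $\|\cdot\|_0$ counts the non-zero entries and $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product. We write $\|\cdot\|_{\rm op}$ for the operator norm and $\preceq$ for the order of symmetric matrices. The $i$th row of $V$, viewed as a vector in $\R^d$, is $V^i$, and $\|V\|_{1,2}^2:=\sum_i\|V^i\|_1^2$. For a process $Y$ we put $\|Y\|_{L^2}^2:=T^{-1}\int_0^T\|Y_t\|_2^2dt$. As in \cite{CMP20}, the cone $\mathcal C(s,c_0)$ consists of the matrices $V\ne0$ whose $l_1$-norm is at most $1+c_0$ times that of their $s$ largest entries. The letter $c$ denotes a sufficiently large absolute constant, which may change from line to line. Finally, $L:=\log(ed)$.

\subsection{The setting}
The matrix $A_0\in\R^{d\times d}$ is arbitrary. We assume that $X_0\sim\mathcal N(0,C_0)$ is independent of $W$ and that $C_0$ is invertible. (If $X_0=0$, the results apply to the second half of the path.) Put $C_t:=\E[X_tX_t^\top]$ and let $\kk,\mm>0$ be any numbers such that
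\begin{equation}\label{km}
\frac1T\int_0^TC_t^{-1}dt\preceq\frac1\kk I,\qquad\max_j\frac1T\int_0^TC_t^{jj}dt\le\mm.
\end{equation}
Such numbers always exist, and $\kk\le\mm$ by Jensen's inequality. From $C_t'=I-A_0C_t-C_tA_0^\top$ we see that the first bound holds whenever $C_0\succeq\kk I$ and $A_0+A_0^\top\preceq\kk^{-1}I$.

In the \emph{stationary case} the eigenvalues of $A_0$ have positive real parts and $C_t\equiv C_\infty$, where $A_0C_\infty+C_\infty A_0^\top=I$. We may then take $\kk=\la_{\min}(C_\infty)$ and $\mm=\max_jC_\infty^{jj}$, and we write $\KK:=\la_{\max}(C_\infty)$.

\subsection{The Lasso and Dantzig estimators}
Define
\[
\ep_T:=\frac1T\int_0^TdW_tX_t^\top,\qquad\wC_T:=\frac1T\int_0^TX_tX_t^\top dt,\qquad\ws_j^2:=\wC_T^{jj}.
\]
The matrix $\wC_T$ is almost surely invertible, since $X$ has quadratic variation $tI$. The normalised negative log-likelihood and its gradient are
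\[
\mathcal L_T(A)=\frac1T\int_0^T(AX_t)^\top dX_t+\frac12\|AX\|_{L^2}^2,\qquad\nabla\mathcal L_T(A)=\ep_T+(A-A_0)\wC_T.
\]
Given weights $w_j>0$, let $\|v\|_w:=\sum_jw_j|v_j|$ and $\|A\|_w:=\sum_i\|A^i\|_w$. The two estimators are
\begin{align*}
\wA_{\rm L}&:=\argmin_A\{\mathcal L_T(A)+\la\|A\|_w\},\\
\wA_{\rm D}&\in\argmin_A\{\|A\|_w:\ |\nabla\mathcal L_T(A)_{ij}|\le\la w_j\text{ for all }i,j\}.
\end{align*}
Both problems split over the rows, and $\wA_{\rm L}$ is feasible for the second one.

We fix numbers $\ell,x\ge1$ and always take $\la\ge\la_0:=\sqrt{8\ell/T}$. We consider two choices of weights, each with a remainder $\zeta$ and an exceptional probability $p_w$.
\begin{itemize}
\item[(W1)] $w_j=\sqrt M$ for a constant $M$. Here $\zeta:=4de^{-\ell}$ and $p_w:=\P(\max_j\ws_j^2>M)$.
\item[(W2)] $w_j=2\ws_j$. Here $\zeta:=40(\ell+x)de^{-\ell}$ and $p_w:=e^{-x}$.
\end{itemize}
Choice (W1) gives the estimators of \cite{CMP20}, whose tuning corresponds to $M=\mm+\kk/2$ and $\ell=\log(2d^2/\epsilon_0)$. Choice (W2) requires no knowledge of $\kk$ or $\mm$.

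\section{Concentration bounds for the stochastic terms}\label{sec3}

\subsection{The restricted eigenvalue property}
Without mixing, $\wC_T$ need not be close to its mean. Only a lower bound is required, however. This observation underlies the work on unpenalised least squares in \cite{SMTJR18,Z22}. Our starting point is the following estimate, in which $A_0$ enters through $\kk$ alone.

\begin{prop}\label{Laplace}
Let $\alpha:=1/(2\kk)$. For all $v\in\R^d$,
\[
\E\exp\Big(-\frac T2\|v^\top X\|_{L^2}^2\Big)\le\exp\Big(-\frac T2\Big(\sqrt{\alpha^2+\|v\|_2^2}-\alpha\Big)\Big).
\]
\end{prop}

In the stationary case this is closely related to Wu's comparison of a Markov process with its reversible part \cite{W00}. The Riccati equation in the proof is classical, see e.g. \cite{KL02}.

\begin{proof}
Let $v\ne0$, $G_t:=\exp(-\frac12\int_0^t(v^\top X_u)^2du)$ and $\phi_t:=\E G_t$. The measure $\phi_t^{-1}G_t\,d\P$ is a Gaussian measure tilted by a quadratic form. Under it, $X_t$ is centred Gaussian with an invertible covariance $P_t$. Put $p_t:=v^\top P_tv$. Then $\phi_t'=-\phi_tp_t/2$, so $\phi_T=e^{-T\bar p/2}$ with $\bar p:=T^{-1}\int_0^Tp_tdt$. It\^o's formula for $G_tX_tX_t^\top$ and the formula for Gaussian fourth moments give
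\[
(\phi_tP_t)'=\phi_t\big(I-A_0P_t-P_tA_0^\top-\tfrac12p_tP_t-P_tvv^\top P_t\big).
\]
Hence $P_t'=I-A_0P_t-P_tA_0^\top-P_tvv^\top P_t$ and $P_0=C_0$. Comparing with the equation for $C_t$, we obtain $P_t\preceq C_t$ by variation of constants, and
\[
\frac d{dt}\log\frac{\det P_t}{\det C_t}=\tr(P_t^{-1}-C_t^{-1})-p_t.
\]
The logarithm vanishes at $0$ and is non-positive at $T$. The trace of the positive semidefinite matrix $P_t^{-1}-C_t^{-1}$ dominates its quadratic form at $u:=v/\|v\|_2$. Also $u^\top P_t^{-1}u\ge\|v\|_2^2/p_t$. By \eqref{km} and Jensen's inequality,
\[
\bar p\ge\frac1T\int_0^T\frac{\|v\|_2^2}{p_t}dt-\frac1\kk\ge\frac{\|v\|_2^2}{\bar p}-2\alpha.
\]
Solving for $\bar p$ gives the claim.
\end{proof}

The next lemma makes exponential bounds of this kind uniform. It rests on Maurey's random rounding, in the coding form of \cite{BHLL08}.

\begin{lem}\label{rounding}
Under (W1) or (W2) there is an event $\Omega_w$ with $\P(\Omega_w)\ge1-p_w$ and the following property. Let $F$ be a random function on $\R^{n\times d}$ such that $\E e^{F(V)}\le1$ for each $V$ and $V\mapsto F(V)+\frac T2\|VX\|_{L^2}^2$ is convex. Then for any $y>0$, on $\Omega_w$ and outside an event of probability at most $e^{-y}$,
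\[
F(V)\le\frac{T\la_0}2\|V\|_w+n\zeta+y\qquad\text{for all }V.
\]
\end{lem}
\begin{proof}See Section \ref{pfrounding}.\end{proof}

We deduce a counterpart of the inequalities known for independent observations \cite{RWY10,O16}.

\begin{theo}\label{RE}
With probability at least $1-e^{-x}-p_w$, for all $v\in\R^d$ and $\de\in(0,1]$,
\begin{equation}\label{REineq}
\|v\|_2\le\frac{\la_0}\de\|v\|_w+\Big(\frac{1+\de^2}\kk+\frac{8(\zeta+x)}{\de^2T}\Big)^{1/2}\|v^\top X\|_{L^2}.
\end{equation}
Under (W1) the same holds for matrices $V$, with $\sqrt M\|V\|_{1,2}$ and $\|VX\|_{L^2}$ in place of $\|v\|_w$ and $\|v^\top X\|_{L^2}$.
\end{theo}
\begin{proof}
The function $v\mapsto(\alpha^2+\|v\|_2^2)^{1/2}$ is convex. Proposition \ref{Laplace} and Lemma \ref{rounding} with $n=1$ and $y=x$ therefore give
\[
\sqrt{\alpha^2+\|v\|_2^2}-\alpha\le\|v^\top X\|_{L^2}^2+\la_0\|v\|_w+2(\zeta+x)/T\qquad\text{for all }v.
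\]
The left side is at least $\de\|v\|_2-\alpha(1-\sqrt{1-\de^2})\ge\de\|v\|_2-\de^2(1+\de^2)/(4\kk)$. Replace $v$ by $tv$, divide by $t\de$ and minimise over $t>0$ to get \eqref{REineq}. The matrix form follows from Minkowski's inequality.
\end{proof}

\begin{cor}\label{corRE}
In the stationary case let $r:=\min(s,d)$ and
\[
T\ge c\big((1+c_0)^2\mm r\log(ed/r)+\KK(x+\log d)\big).
\]
With probability at least $1-2e^{-x}$ we have $\|VX\|_{L^2}^2\ge\frac\kk2\|V\|_2^2$ for all $V\in\mathcal C(s,c_0)$.
\end{cor}
\begin{proof}
Take $M=4\mm$, $\ell=\log(ed/r)$ and $\de=1/2$. Then $\zeta\le2r$, and $p_w\le e^{-x}$ by Lemma \ref{variances}(iii). On the cone, $\|V\|_{1,2}\le\min(\|V\|_1,\sqrt d\|V\|_2)\le(1+c_0)\sqrt r\|V\|_2$. For large $c$, Theorem \ref{RE} gives $0.9\|V\|_2\le(1.5/\kk)^{1/2}\|VX\|_{L^2}$.
\end{proof}

Stationarity and $\KK$ serve only to bound the observable quantity $\max_j\ws_j^2$. By Lemma \ref{variances}(i), both can be dropped if $\mm$ is replaced by $\mm(x+\log d)$.

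\subsection{Deviation bounds for the martingale term and final estimates}
Lemma \ref{rounding} also yields a martingale version of the noise bound of \cite{BLT18}. Put
\[
\frac1\kappa:=\frac2\kk+\frac{8(\zeta+x+\log d)}T,\qquad\nu^2:=\frac{2(d\zeta+x)}T.
\]

\begin{prop}\label{event}
There are an event $\mathcal E$ with $\P(\mathcal E)\ge1-3e^{-x}-p_w$ and random variables $\nu_i\ge0$ such that on $\mathcal E$ we have $\sum_i\nu_i^2\le\nu^2$, $\max_i\nu_i^2\le1/(4\kappa)$ and, for all $i$ and $v$,
\begin{align}
|\langle\ep_T^i,v\rangle|&\le\tfrac12\la_0\|v\|_w+\nu_i\|v^\top X\|_{L^2},\label{noise}\\
\|v\|_2&\le\la_0\|v\|_w+\kappa^{-1/2}\|v^\top X\|_{L^2}.\label{curv}
\end{align}
\end{prop}
\begin{proof}
Define $\nu_i^2:=\sup_v\{2\langle\ep_T^i,v\rangle-\|v^\top X\|_{L^2}^2-\la_0\|v\|_w\}$. Replacing $v$ by $\pm tv$ and optimising over $t$ gives \eqref{noise}. The function $F(V)=T\langle\ep_T,V\rangle-\frac T2\|VX\|_{L^2}^2$ is the logarithm of a stochastic exponential, so $\E e^{F(V)}\le1$. Lemma \ref{rounding} with $n=d$ and $y=x$ bounds $\sum_i\nu_i^2$. Applied to each row with $y=x+\log d$, it bounds $\max_i\nu_i^2$. Finally, \eqref{curv} follows from \eqref{REineq} with $\de=1$. All three steps use the same event $\Omega_w$.
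\end{proof}

\section{Oracle inequalities and error bounds}\label{sec4}

\subsection{Properties of the Lasso estimator}
For $a\in\R^d$ let $S(a):=\sum_{j:a_j\ne0}w_j^2$, and put $S(A):=\sum_iS(A^i)$. Under (W1) we have $S(A)=M\|A\|_0$. We call a row $a$ \emph{light} if $T\ge512\,\ell S(a)$, that is, if $\la_0\sqrt{S(a)}\le1/8$. Otherwise it is \emph{heavy}. The following is our main result.

\begin{theo}\label{Lassothm}
Let $A_0\in\R^{d\times d}$ and $T>0$ be arbitrary, let the weights satisfy (W1) or (W2), and let $\la\ge\la_0$. On $\mathcal E$, and hence with probability at least $1-3e^{-x}-p_w$, every $A\in\R^{d\times d}$ satisfies
\begin{multline*}
\|(\wA_{\rm L}-A_0)X\|_{L^2}^2+\frac\la2\|\wA_{\rm L}-A\|_w\\
\le\|(A-A_0)X\|_{L^2}^2+\Big(2\la\sqrt{S(A)/\kappa}+\nu\Big)^2+4\la\sum_{i:\,A^i\text{ heavy}}\|A^i\|_w.
\end{multline*}
\end{theo}
\begin{proof}
Fix $i$ and write $a=A^i$, $\hat a=\wA_{\rm L}^i$ and $\Delta=\hat a-a$. Put
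\[
y:=\|\Delta^\top X\|_{L^2},\qquad z:=\la\|\Delta\|_w,\qquad b_i:=2\la\sqrt{S(a)/\kappa}+\nu_i,
\]
and $Q(u):=\|(u-A_0^i)^\top X\|_{L^2}^2$. As in \cite{KLT11} and \cite[Lemma 3]{GM19}, we start from the first order condition
\[
\langle\wC_T(\hat a-A_0^i)+\ep_T^i,\Delta\rangle\le\la(\|a\|_w-\|\hat a\|_w).
\]
By polarisation and \eqref{noise},
\begin{equation}\label{basic}
Q(\hat a)-Q(a)+y^2+z\le2\nu_iy+2J,\qquad J:=\la(\|\Delta\|_w+\|a\|_w-\|\hat a\|_w).
\end{equation}
Coordinates outside the support of $a$ do not contribute to $J$, so $J\le2\la\sqrt{S(a)}\|\Delta\|_2$. Using the triangle inequality for the first bound below and \eqref{curv} for the second, we get
\begin{equation}\label{Jbound}
J\le2\la\|a\|_w\ \text{ always},\qquad J\le z/4+2\la\sqrt{S(a)/\kappa}\;y\ \text{ if $a$ is light}.
\end{equation}
Insert this into \eqref{basic} and use $2by-y^2\le b^2$ to obtain
\begin{equation}\label{row}
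Q(\hat a)+\frac z2\le Q(a)+B_i,\qquad B_i:=\begin{cases}b_i^2,&a\text{ light},\\\nu_i^2+4\la\|a\|_w,&a\text{ heavy}.\end{cases}
\end{equation}
It remains to sum over $i$ and note that $(\sum_ib_i^2)^{1/2}\le2\la\sqrt{S(A)/\kappa}+\nu$.
\end{proof}

Let $\mathfrak h$ be the largest Euclidean norm of a heavy row of $A_0$, with $\mathfrak h=0$ if all rows are light.

\begin{cor}\label{corLasso}
On $\mathcal E$ the estimator $\wA=\wA_{\rm L}$ satisfies
\begin{align*}
\|(\wA-A_0)X\|_{L^2}^2+\la\|\wA-A_0\|_w&\le c\big((\kappa^{-1}+\mathfrak h)\la^2S(A_0)+\nu^2\big),\\
\|\wA-A_0\|_2^2&\le c\big((\kappa^{-1}+\mathfrak h)^2\la^2S(A_0)+\nu^2/\kappa\big).
\end{align*}
\end{cor}
\begin{proof}
Take $A=A_0$. We use only the following consequence of \eqref{row}:
\begin{equation}\label{yz}
y^2+z\le cB_i.
\end{equation}
For a heavy row, $1\le8\la\sqrt{S(a)}$ and so $\la\|a\|_w\le\la\sqrt{S(a)}\,\mathfrak h\le8\la^2S(a)\mathfrak h$. Summing \eqref{yz} gives the first bound.

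For a light row, $(\la_0/\la)b_i\le\kappa^{-1/2}$. Then \eqref{curv} gives $\|\Delta\|_2\le(\la_0/\la)z+y/\sqrt\kappa\le cb_i/\sqrt\kappa$. For a heavy row, $\nu_i^2+1/(4\kappa)\le b_i/\sqrt\kappa$, so \eqref{curv} gives
\[
\|\Delta\|_2\le z+y^2+\frac1{4\kappa}\le c\big(b_i/\sqrt\kappa+\la\sqrt{S(a)}\,\mathfrak h\big).
\]
Squaring and summing gives the second bound.
\end{proof}

\subsection{Properties of the Dantzig estimator}
With $\ell=\log(ed^2/s)$, the matrix $A_0$ may violate the Dantzig constraint. We therefore compare with the Lasso, which never does.

\begin{theo}\label{Dantzigthm}
On $\mathcal E$ both bounds of Corollary \ref{corLasso} hold for $\wA=\wA_{\rm D}$.
\end{theo}
\begin{proof}
We use the above notation with $a=A_0^i$ and $\hat a=\wA_{\rm D}^i$. It suffices to prove \eqref{yz}. The constraint and \eqref{noise} give $y^2\le\frac32z+\nu_iy$, hence $y^2\le3z+\nu_i^2$. By \eqref{row},
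\[
\la\|\hat a\|_w\le\la\|\wA_{\rm L}^i\|_w\le\la\|a\|_w+2B_i,
\]
so $z\le2B_i+J$. The bounds \eqref{Jbound} hold for any vector $\hat a$. For a heavy row they give $z\le3B_i$. For a light row they give
\[
\tfrac34z\le2b_i^2+b_iy\le5b_i^2+y^2/12\le5b_i^2+z/4+\nu_i^2/12,
\]
so $z\le11B_i$. Since $\nu_i^2\le B_i$, we obtain \eqref{yz} in both cases.
\end{proof}

\begin{cor}\label{rates}
Let $\|A_0\|_0\le s$ with $d\le s\le d^2$, let $\la=\la_0$, and let $\wA$ be $\wA_{\rm L}$ or $\wA_{\rm D}$.
\begin{itemize}
\item[(i)] Consider the stationary case and suppose that each row has at most $r\ge s/d$ non-zero entries. Use (W1) with $M=4\mm$ and $\ell=\log(ed^2/s)$. If $T\ge c(\mm r\ell+\KK(x+\log d))$, then with probability at least $1-4e^{-x}$
\[
\|(\wA-A_0)X\|_{L^2}^2+\kk\|\wA-A_0\|_2^2\le\frac cT\Big(\frac\mm\kk s\ell+x\Big).
\]
\item[(ii)] Let $A_0$ be otherwise arbitrary and put $\rho:=\kk^{-1}+\max_i\|A_0^i\|_2$. Use (W2) with $\ell=\log(exd^2/s)$. If $T\ge c\kk(s\ell/d+x)$, then with probability at least $1-5e^{-x}$
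\[
\|(\wA-A_0)X\|_{L^2}^2+\rho^{-1}\|\wA-A_0\|_2^2\le c\,x\rho\mm\,\frac{s\ell}T.
\]
\end{itemize}
\end{cor}
\begin{proof}
In (i) all rows are light, $\zeta\le2s/d$, $\kappa\ge\kk/3$, and $p_w\le e^{-x}$ by Lemma \ref{variances}(iii). In (ii) we have $\zeta\le30s\ell/d$ and $\log d\le s\ell/d$, so again $\kappa\ge\kk/3$. Moreover, $S(A_0)\le16(x+1)\mm s$ with probability at least $1-e^{-x}$ by Lemma \ref{variances}(i). Now apply Corollary \ref{corLasso} and Theorem \ref{Dantzigthm}.
\end{proof}

Even with $r=d$, the condition in (i) follows from \eqref{oldT} up to an absolute constant. Indeed, $\mathfrak r_0\le\tr(A_0)/d=\tr(C_\infty^{-1})/(2d)\le1/(2\kk)$, so the prefactor in \eqref{oldT} is at least $\KK$.

\subsection{A Dantzig estimator with instruments}\label{secIV}
The factor $\mm/\kk^2$ in the Frobenius bound is not an artefact of the proof. Take $d=2$, $\mm>\kk$ and
\begin{equation}\label{block}
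C_\infty=\begin{pmatrix}\mm&\mm-\kk\\\mm-\kk&\mm\end{pmatrix},\qquad A_0=\tfrac12C_\infty^{-1}.
\end{equation}
Use (W1) and let $T\to\infty$, $\la\to0$ and $\la\sqrt T\to\infty$. With probability tending to one, $A_0-(\la\sqrt M\,{\rm sign}(A_0)+\ep_T)\wC_T^{-1}$ has the signs of $A_0$, and so it equals $\wA_{\rm L}$. Since ${\rm sign}(A_0)C_\infty^{-1}={\rm sign}(A_0)/\kk$, the squared error is equivalent to $\la^2S(A_0)/\kk^2$.

To remove the factor $\mm/\kk$, we test the residual against adapted processes $Z^j$ instead of the coordinates $X^j$. The construction combines the projection residuals of \cite{ZZ14}, the predictable decorrelation of \cite{DMST18,DJM19} and the exponentiated gradient method \cite{KW97}.

For $1\le r<d$ let $\mathcal A(r,\kk,\mm)$ be the set of drift matrices of stationary models with $C_\infty\succeq\kk I$, $\max_jC_\infty^{jj}\le\mm$ and at most $r$ non-zero off-diagonal entries in each row. Put $\theta:=8(r+1)\sqrt L$, $\eta:=\theta L/(\kk T)$ and
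\[
\Phi_j(u):=\frac\theta\eta\log\Big(\frac1{d-1}\sum_{l\ne j}\cosh(\eta u_l)\Big),\qquad u\in\R^d.
\]
As $\nabla\Phi_j$ is bounded and Lipschitz, the equations
\[
Z_t^j=X_t^j-\nabla\Phi_j(R_t^j)^\top X_t,\qquad R_t^j=\int_0^tZ_u^jX_u\,du
\]
have a unique continuous adapted solution. Define $D_j:=\int_0^TZ_t^jX_t^jdt$, $\mu:=4\sqrt{L/(\kk T)}$ and
\begin{gather*}
\Psi(A)_{ij}:=\frac1{D_j}\int_0^TZ_t^j\big(dX_t^i+(A^i)^\top X_t\,dt\big),\\
\wA_{\rm I}\in\argmin_A\{\|A\|_1:\ \|\Psi(A)\|_\infty\le\mu\},
\end{gather*}
with $\wA_{\rm I}=0$ if no matrix is feasible. Computing $\wA_{\rm I}$ takes $d$ ordinary differential equations and a linear programme.

\begin{theo}\label{IV}
Let $X$ be stationary with $A_0\in\mathcal A(r,\kk,\mm)$, and let $T\ge cr^4\mm^2L^6/\kk$. With probability at least $1-5/d$,
\[
\|\wA_{\rm I}-A_0\|_\infty\le16\sqrt{\frac L{\kk T}},\qquad\|\wA_{\rm I}-A_0\|_2^2\le512\,\frac{\|A_0\|_0L}{\kk T}.
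\]
\end{theo}
\begin{proof}See Section \ref{pfIV}.\end{proof}

\section{Optimality}\label{sec5}

We first show that the time in Corollary \ref{corRE} cannot be reduced. In particular, $\mm$ cannot be replaced by $\kk$.

\begin{prop}\label{RElower}
For all $c_0>0$ and $\gamma\in(0,1)$ there are $c_1,d_1>0$ with the following property. Let $0<\kk\le\mm$, let $r\ge2$ be even and let $d\ge\max(d_1,(r\mm/\kk)^4)$. There is a stationary model with $\la_{\min}(C_\infty)=\kk$, all variances equal to $\mm$, $\KK\le2\mm$ and at most two non-zero entries in each row of $A_0$, such that
\[
\P\Big(\inf_{V\in\mathcal C(r,c_0)}\frac{\|VX\|_{L^2}^2}{\|V\|_2^2}\le\gamma\kk\Big)\ge1-\gamma\qquad\text{for all }T\le c_1\mm r\log d.
\]
\end{prop}
\begin{proof}See Section \ref{pfRElower}.\end{proof}

The last theorem gives the minimax error with its constant. The constant $2$ is familiar from the Gaussian sequence model and from regression with independent Gaussian design \cite{DJHS92,SC16}.

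\begin{theo}\label{minimax}
Consider the stationary case. Let $d\to\infty$ and let $r,\kk,\mm,T$ depend on $d$ in such a way that $r/d\to0$, $\mm\ge2\kk$ and $T/(\mm rL^2)\to\infty$. Fix $\gamma\in(0,1)$ and put
\[
\psi:=\frac{2dr\log(d/r)}{\kk T}.
\]
All suprema below are over $A_0\in\mathcal A(r,\kk,\mm)$.
\begin{itemize}
\item[(i)] Every sequence of estimators satisfies $\sup\P(\|\wA-A_0\|_2^2\ge(1-\gamma)\psi)\to1$.
\item[(ii)] If $\log(\mm L/\kk)=o(\log(d/r))$, there are estimators $\widetilde A$ such that $\sup\P(\|\widetilde A-A_0\|_2^2\ge(1+\gamma)\psi)\to0$.
\item[(iii)] If instead $\kk T/(r^4\mm^2L^6)\to\infty$, the conclusion of (ii) holds for a soft thresholding of $\wA_{\rm I}-\Psi(\wA_{\rm I})$.
\end{itemize}
\end{theo}
\begin{proof}See Section \ref{pfminimax}.\end{proof}

The estimators in (ii) and (iii) use the parameters of the class. Note that $\psi$ is small relative to $d/\kk^2$, the size of the squared norm of the isotropic drift $I/(2\kk)$, exactly when $T\gg\kk r\log(d/r)$. If $\mm\asymp\kk$ and $r\le d^\beta$ for some $\beta<1$, parts (i) and (ii) cover this whole range up to one factor $\log d$.

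\section{Proofs}\label{sec6}

\subsection{Proof of Lemma \ref{rounding}}\label{pfrounding}
\emph{Step 1: scales.} For each $j$ we construct a deterministic countable set $\mathcal U_j\subset(0,\infty)$ and prices $\pi_j(u)\ge0$ with $\sum_{u\in\mathcal U_j}e^{-\pi_j(u)}\le H$. They are such that on $\Omega_w$ there exist $u_j\in\mathcal U_j$ with
\begin{equation}\label{scales}
\ws_j\le u_j\le w_j,\qquad4Hde^{-\ell}+\sum_j\pi_j(u_j)\le\zeta.
\end{equation}
Under (W1) take $\mathcal U_j=\{\sqrt M\}$, $\pi_j=0$, $H=1$ and $\Omega_w=\{\max_j\ws_j^2\le M\}$.

Under (W2) let $\sigma_j^2:=\E\ws_j^2$ and $N:=\lceil3(\ell+x)\rceil$. Take $\mathcal U_j=\{\sigma_j2^g:g\in\mathbb Z\}$ with prices $(|g|-N)_+$, so that $H=9(\ell+x)$ is admissible. Let $u_j=\sigma_j2^{g_j}$ be the point of $\mathcal U_j$ in $[\ws_j,2\ws_j)$. The ratio $\ws_j^2/\sigma_j^2$ is a weighted average of squared standard normal variables. By Jensen's inequality, $\E(\ws_j/\sigma_j)^{-1/2}\le\E|\mathcal N(0,1)|^{-1/2}<2$. Hence $\E2^{|g_j|/2}\le\sqrt2+2\le4$. Since $t_+\le2\cdot2^{t/2}$, we get $\E\pi_j(u_j)\le8\cdot2^{-N/2}\le8e^{-\ell-x}$. By Markov's inequality, $\Omega_w:=\{\sum_j\pi_j(u_j)\le8de^{-\ell}\}$ has probability at least $1-e^{-x}$, and \eqref{scales} holds on it.

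\emph{Step 2: a union bound.} Put $h(u):=u^{-1}\sqrt{2\ell/T}$. A \emph{code} assigns to each entry $(i,j)$ either the value $0$ at cost $0$, or a pair $(z,u)\in(\mathbb Z\setminus\{0\})\times\mathcal U_j$, which has value $zh(u)$ and cost $\ell|z|+\pi_j(u)$. Costs add over the entries. Summing over all codes,
\[
\sum e^{-\rm cost}\le(1+4He^{-\ell})^{nd}\le\exp(4Hnde^{-\ell}).
\]
By Markov's inequality, outside an event of probability $e^{-y}$ every code and its matrix of values $V'$ satisfy
\begin{equation}\label{code}
F(V')\le{\rm cost}+4Hnde^{-\ell}+y.
\end{equation}

\emph{Step 3: rounding.} Fix an outcome for which \eqref{scales} and \eqref{code} hold, and a matrix $V$. Let $h_j:=h(u_j)$. Round the entries $V_{ij}$ independently and without bias to the adjacent points of $h_j\mathbb Z$. Call the result $V'$, and write $\E'$ for the expectation over the rounding. Then $V'_{ij}$ has variance at most $h_j|V_{ij}|$, and $\E'|V'_{ij}|=|V_{ij}|$. Convexity and \eqref{code} give
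\begin{align*}
F(V)&\le\E'F(V')+\frac T2\sum_{i,j}\ws_j^2h_j|V_{ij}|\\
&\le\sum_{i,j}\Big(\frac\ell{h_j}+\frac T2u_j^2h_j\Big)|V_{ij}|+n\zeta+y.
\end{align*}
The bracket equals $u_j\sqrt{2\ell T}\le w_jT\la_0/2$.\qed

\subsection{Proof of Theorem \ref{IV}}\label{pfIV}
Put $E_j:=\int_0^T(Z_t^j)^2dt$ and $\xi:=\Psi(A_0)$, so that $\xi_{ij}=D_j^{-1}\int_0^TZ_t^jdW_t^i$. Since $\frac d{dt}\Phi_j(R_t^j)=(X_t^j-Z_t^j)Z_t^j$ and $\Phi_j\ge\Phi_j(0)=0$, we have
\[
D_j=E_j+\Phi_j(R_T^j)\ge E_j.
\]
Thus $\xi_{ij}\ge y>0$ implies $y\int Z^jdW^i-y^2E_j/2\ge y^2E_j/2$. The exponential supermartingale inequality gives, for any $E>0$,
\begin{equation}\label{xitail}
\P(|\xi_{ij}|\ge y,\ E_j\ge E)\le2\exp(-y^2E/2).
\end{equation}
By Lemma \ref{energy} with $\de=1$ and \eqref{xitail}, the event $\{\min_jE_j\ge\kk T/2,\ \|\xi\|_\infty\le\mu\}$ has probability at least $1-5/d$. We work on this event.

For $l\ne j$ we have $\Phi_j(u)\ge\theta|u_l|-\kk T$. Hence $\theta|(R_T^j)_l|\le D_j-E_j+\kk T\le2D_j$. It follows that for every $A$
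\begin{equation}\label{bias}
|\Psi(A)_{ij}-\xi_{ij}-(A-A_0)_{ij}|\le\frac2\theta\|A^i-A_0^i\|_1.
\end{equation}
The programme splits over the rows and $A_0$ is feasible. So $\Delta:=\wA_{\rm I}^i-A_0^i$ satisfies $\|\Delta\|_1\le2\|A_0^i\|_0\|\Delta\|_\infty$. For $A=\wA_{\rm I}$ the right side of \eqref{bias} is therefore at most $\|\Delta\|_\infty/(2\sqrt L)$, and $\|\Delta\|_\infty\le2\mu+\|\Delta\|_\infty/2$. We conclude that $\|\Delta\|_\infty\le4\mu$ and $\|\Delta\|_2^2\le32\|A_0^i\|_0\mu^2$, as claimed. For later use we note that \eqref{bias} also gives
\begin{equation}\label{debias}
\|\wA_{\rm I}-\Psi(\wA_{\rm I})-A_0+\xi\|_\infty\le8/\sqrt{\kk T}
\end{equation}
on the same event.\qed

\subsection{Proof of Proposition \ref{RElower}}\label{pfRElower}
We approximate a sparse combination of coordinates, frequency band by frequency band, with independent oscillators. Let $H\ge1$ be a constant to be chosen, $B:=\lceil H\mm/\kk\rceil$ and $N:=\lfloor(d-r)/(2B)\rfloor$. If $d_1$ is large, then $N\ge\sqrt d$.

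The model consists of independent blocks. The first $r$ coordinates form $r/2$ copies of \eqref{block}. For each $b\in\{0,\dots,B-1\}$ there are $N$ planar blocks $\chi_{b,n}$, which in complex notation solve
\[
d\chi=-\frac{1/2-{\rm i}b}\mm\,\chi\,dt+dW^{(1)}+{\rm i}\,dW^{(2)}
\]
and have covariance $\mm I$. The remaining coordinates are scalar with drift $1/(2\mm)$. This model has the stated properties.

Let $v:=r^{-1/2}(1,-1,\dots,1,-1,0,\dots,0)^\top$, with $r$ non-zero entries. The process $Y:=v^\top X$ has spectral density $(2\pi)^{-1}(\omega^2+(2\kk)^{-2})^{-1}\le\kk^2$. Let $h_b$ be twice the part of its spectral integral over $[b/\mm,(b+1)/\mm)$. Then
\[
\E\Big\|Y-\sum_b\operatorname{Re}h_b\Big\|_{L^2}^2\le\frac\mm{\pi B}\le\frac\kk H.
\]
The Cameron-Martin norm $U_b$ of $h_b$ with respect to the law of $\chi_{b,n}$ on $[0,T]$ is given by
\[
U_b^2=\frac{|h_b(0)|^2}\mm+\int_0^T\Big|h_b'(u)+\frac{1/2-{\rm i}b}\mm h_b(u)\Big|^2du.
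\]
The bound on the spectral density gives $\E U_b^2\le4\kk^2/\mm^2+5\kk^2T/\mm^3$. So $U:=\sum_bU_b$ satisfies $\E U^2\le20H^2(1+T/\mm)$. Put $t^2:=\frac16\log N\ge\frac1{12}\log d$. If $c_1$ is small and $d_1$ is large in terms of $H$, then $\E U^2/t^2\le r/H^2$.

Condition on $Y$. Let $\varrho_{b,n}$ be the Cameron-Martin density of the shift by $th_b/U_b$, evaluated at $\chi_{b,n}$. Its conditional moments are
\[
\E\varrho_{b,n}=1,\qquad\E\varrho_{b,n}^4=e^{6t^2}=N,\qquad\E[\varrho_{b,n}\chi_{b,n}]=th_b/U_b.
\]
Let $\beta\in\R^d$ have the entry $U_b\varrho_{b,n}/(Nt)$ at the coordinate $\operatorname{Re}\chi_{b,n}$, and zeros elsewhere. Given $Y$, the variable $\beta^\top X_u$ is a sum of independent terms with mean $\sum_b\operatorname{Re}h_b(u)$. By the Cauchy-Schwarz inequality its variance is at most $\sqrt3\,\mm U^2/(t^2\sqrt N)$. Since $\sqrt N\ge r\mm/\kk$, we obtain unconditionally
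\[
\E\|\beta\|_1=\E U/t\le\sqrt r/H,\qquad\E\|(v-\beta)^\top X\|_{L^2}^2\le3\kk/H.
\]
For large $H=H(c_0,\gamma)$, Markov's inequality shows that $\|\beta\|_1\le c_0\|v\|_1$ and $\|(v-\beta)^\top X\|_{L^2}^2\le\gamma\kk$ with probability at least $1-\gamma$. The matrix whose only non-zero row is $v-\beta$ then lies in $\mathcal C(r,c_0)$ and has Frobenius norm at least one.\qed

\subsection{Proof of Theorem \ref{minimax}}\label{pfminimax}
In each part $\de\in(0,1/2)$ is fixed, and small in terms of $\gamma$.

\medskip\noindent\emph{Part (i).} Put $n:=\lfloor\de d/r\rfloor$, $k:=(1+\de)\kk$ and $\tau^2:=2(1-\de)\log n/(kT)$. Split the last $nr$ coordinates into $r$ groups of size $n$. A \emph{cell} is the intersection of a row $i\le d-nr$ with a group of columns. Independently in each cell, place one entry $\pm\tau$ with uniform position and sign. Call the resulting matrix $\Gamma$ and let $A_0:=I/(2k)+\Gamma$.

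We first check that this prior concentrates on the class. Let $U$ be the stationary process with drift $I/(2k)$ driven by $W$, and $Y_t:=\int_{-\infty}^te^{-(t-u)/(2k)}U_udu$. As $\Gamma^2=0$, the stationary solution is $X=U-\Gamma Y$. The coordinates of $Y_t$ are independent with variance at most $4k^3$. Hence, for unit vectors $v$,
\[
\big|(v^\top C_\infty v)^{1/2}-\sqrt k\big|\le2k^{3/2}\|\Gamma\|_{\rm op}.
\]
By Chernoff's bound, with probability tending to one each column of $\Gamma$ has at most $4r/\de+2L$ non-zero entries. A $d\times d$ matrix with entries $\pm b_{ij}$ and independent uniform signs has expected operator norm at most $c(\bar b+\max|b_{ij}|\sqrt L)$, where $\bar b$ is the largest Euclidean norm of a row or column \cite{BvH16}. So $k^2\|\Gamma\|_{\rm op}^2=O_\P(kL(r+L)/T)=o_\P(1)$, and $A_0\in\mathcal A(r,\kk,\mm)$ with prior probability tending to one.

Call a cell \emph{recovered} if the squared error of $\wA$ on it is less than $(1-\de)^2\tau^2$. In that case the true position belongs to the list of the $\lceil\de^{-2}\rceil$ largest entries of $|\wA|$ in the cell. Fix a cell in row $i$, and condition on its sign and on all other cells. Let $\P_l$ be the law of $(X,Y_0)$ when the position is $l$, and $\P_0$ the law when the cell is empty. Given $Y_0$ and the coordinates of $X$ other than $X^i$, these laws differ by a shift of $(U_0^i,W^i)$ with squared Cameron-Martin norm
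\[
\Xi_l=\tau^2\Big(\int_0^T(U_t^l)^2dt+\frac{(Y_0^l)^2}k\Big).
\]
Under $\P_l$, the variable $\log(d\P_l/d\P_0)$ is therefore conditionally $\mathcal N(\Xi_l/2,\Xi_l)$. Since $T/k\to\infty$, we have $\Xi_l/\log n\to2(1-\de)$ in probability. Thus $\P_l(d\P_l/d\P_0>n^{1-\de/2})\to0$, uniformly in $l$, the cell and the conditioning. The cell is recovered with probability at most
\[
o(1)+\frac1n\sum_ln^{1-\de/2}\,\P_0(l\text{ is in the list})\le o(1)+\lceil\de^{-2}\rceil n^{-\de/2}=o(1).
\]
By Markov's inequality, only a fraction $o_\P(1)$ of the cells is recovered. There are at least $(1-\de)dr$ cells and $\log n\sim\log(d/r)$. So the loss is at least $(1-o_\P(1))(1-\de)^4(1+\de)^{-1}\psi$, which proves (i).

\medskip\noindent\emph{Part (ii).} We first estimate the process $A_0X$ by a running posterior mean, in the manner of the progressive mixtures of \cite{YB99}. Theorem \ref{RE} then turns this into an estimate of $A_0$. All statements below hold with probability tending to one, uniformly over the class.

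By stationarity we may assume that the path is observed on $[-\de T,T]$; this changes $\psi$ by a factor $1+\de$. Use (W1) with $M=8\mm L$ and $\ell=x=L$, so that $p_w\to0$ by Lemma \ref{variances}(i). Let $\check A$ be the Lasso computed on $[-\de T,0]$ with the smallest admissible $\la$. All rows are light for large $d$, so Corollary \ref{corLasso} gives
\[
\|\check A-A_0\|_2^2\le c\,dr\omega^2/\de,\qquad\omega^2:=ML/(\kk^2T).
\]
Define a prior $\Pi$ with independent rows. Row $i$ is supported on $i$ and $r$ other uniformly chosen coordinates, and its entries there are independent $\mathcal N(\check A_{ij},\omega^2)$. For $t\in[0,T]$ let
\begin{gather*}
\Lambda_t(A):=\exp\Big(-\int_0^t((A-A_0)X_u)^\top dW_u-\frac12\int_0^t\|(A-A_0)X_u\|_2^2du\Big),\\
\Lambda_t:=\int\Lambda_t(A)\,\Pi(dA),\qquad f_t:=\frac1{\Lambda_t}\int AX_t\,\Lambda_t(A)\,\Pi(dA).
\end{gather*}
The process $f$ is observable, because $\Lambda_t(A)$ is proportional to the likelihood. It\^o's formula gives $d\Lambda_t=-\Lambda_t(f_t-A_0X_t)^\top dW_t$. Hence $-\log\Lambda_T=N+Q/2$, where $N:=\int_0^T(f_t-A_0X_t)^\top dW_t$ has quadratic variation $Q:=T\|f-A_0X\|_{L^2}^2$.

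Fix an admissible support containing that of $A_0$. Let $\Pi'$ have independent $\mathcal N((A_0)_{ij},h^2)$ entries on it, where $h^2:=1/(MT)\le\omega^2$. The stochastic integral in $\log\Lambda_T(A)$ averages to zero under $\Pi'$. By Jensen's inequality and $\max_j\ws_j^2\le M$,
\begin{align*}
-\log\Lambda_T&\le-\int\log\Lambda_T(A)\,\Pi'(dA)+{\rm KL}(\Pi'\|\Pi)\\
&\le\frac{d(r+1)}2+dr\log\frac{ed}r+d(r+1)\log\frac\omega h+\frac{\|\check A-A_0\|_2^2}{2\omega^2}.
\end{align*}
As $\omega/h=M\sqrt L/\kk$, the right side is $(1+o(1))dr\log(d/r)$. Also $N\ge-\de Q/2-d/\de$ with probability at least $1-e^{-d}$. Therefore
\[
\|f-A_0X\|_{L^2}\le b:=\sqrt{(1+3\de)\kk\psi}.
\]

Let $\mathcal F$ be the compact set of matrices $A$ with at most $r+1$ non-zero entries per row and $\|f-AX\|_{L^2}\le b$. Let $\widetilde A$ minimise $\|f-AX\|_{L^2}$ over the convex hull of $\mathcal F$, with $\widetilde A=0$ if $\mathcal F$ is empty. Since $A_0\in\mathcal F$ and projection onto a convex set is a contraction, $\|(\widetilde A-A_0)X\|_{L^2}\le b$. As $\la_0^2Mr\to0$, Theorem \ref{RE} gives
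\begin{equation}\label{REasym}
\|V\|_2\le o(r^{-1/2})\|V\|_{1,2}+(1+\de)\kk^{-1/2}\|VX\|_{L^2}\qquad\text{for all }V.
\end{equation}
If $A\in\mathcal F$ and $V=A-A_0$, then $\|V\|_{1,2}\le2\sqrt r\|V\|_2$ and $\|VX\|_{L^2}\le2b$. So \eqref{REasym} yields $\|A-A_0\|_{1,2}\le cb\sqrt{r/\kk}$. By convexity this also holds for $\widetilde A$. A second use of \eqref{REasym} gives $\|\widetilde A-A_0\|_2\le(1+\de+o(1))b/\sqrt\kk$, which proves (ii).

\medskip\noindent\emph{Part (iii).} Let $\bar A:=\wA_{\rm I}-\Psi(\wA_{\rm I})$ and $t:=(1+\de)\sqrt{2\log(d/r)}$. Define $\widetilde A$ by soft thresholding the off-diagonal entries of $\bar A$ at level $t/\sqrt{\kk T}$. By Lemma \ref{energy} and \eqref{xitail}, the event
\[
G:=\{\min_jE_j\ge\kk T/(1+\de),\ \|\xi\|_\infty\le\mu\}
\]
has probability tending to one. Put $g_{ij}:=\sqrt{\kk T}\,|(\bar A-A_0)_{ij}|$. From \eqref{xitail} and \eqref{debias} we get $\P(g_{ij}>8+y,\,G)\le2\exp(-y^2/(2+2\de))$. For large $d$ we have $(t-8)^2\ge(2+2\de)\log(d/r)$, and integrating the tail gives
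\[
\E[g_{ij}^21_G]\le c,\qquad\E[(g_{ij}-t)_+^21_G]\le cr/d.
\]
The rescaled error of $\widetilde A$ is $g_{ii}$ on the diagonal, at most $t+g_{ij}$ at the other non-zero entries of $A_0$, and $(g_{ij}-t)_+$ elsewhere. Hence $\sqrt{\kk T}\|\widetilde A-A_0\|_2\le t\sqrt{dr}+\Upsilon$ with $\E[\Upsilon^21_G]\le cdr$. As $t\to\infty$, Markov's inequality proves (iii).\qed

\subsection{Some lemmas}

\begin{lem}\label{variances}
(i) For $y>0$ and deterministic $\beta_j\ge0$,
\[
\P\Big(\sum_j\beta_j\ws_j^2>4y\mm\sum_j\beta_j\Big)\le\sqrt2e^{-y}.
\]
In the stationary case we also have

(ii) $\P(T^{-1}\int_0^T\|X_t\|_\infty^2dt>4y\mm)\le\sqrt2de^{-y}$, and

(iii) $\P(\max_j\ws_j^2>4\mm)\le de^{-T/(8\KK)}$.
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from $\E\exp(\mathcal N(0,1)^2/4)=\sqrt2$ and the inequalities of Jensen and Markov. For (iii) put $G:=({\rm i}\omega I+A_0)^{-1}$. The equation for $C_\infty$ gives $GG^*=GC_\infty+C_\infty G^*$. So $\|G^*e_j\|_2\le2\|C_\infty e_j\|_2\le2\sqrt{\KK\mm}$, where $e_j$ is the $j$th basis vector. The spectral density of $X^j$ is $\|G^*e_j\|_2^2/(2\pi)$, so its covariance operator on $L^2([0,T],dt)$ has norm at most $4\KK\mm$. Since $\E\ws_j\le\sqrt\mm$, Gaussian concentration gives $\P(\ws_j>2\sqrt\mm)\le e^{-T/(8\KK)}$.
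\end{proof}

\begin{lem}\label{energy}
In the setting of Section \ref{secIV}, let $\de\in(0,1]$ and suppose that $q:=\theta^2\mm L^2/\sqrt{\kk T}\le(\de/c)^4$. With probability at least $1-4/(\de d)$ we have $E_j=\int_0^T(Z_t^j)^2dt\ge\kk T/(1+\de)$ for all $j$.
\end{lem}
\begin{proof}
The gradient of $\Phi_j$ is $\theta$ times the mean of a random signed basis vector, and its Hessian is $\theta\eta$ times the covariance. Hence
\begin{equation}\label{Lip}
\|\nabla\Phi_j\|_1\le\theta,\qquad\|\nabla\Phi_j(u)-\nabla\Phi_j(u')\|_1\le\theta\eta\|u-u'\|_\infty.
\end{equation}
Since $q\le1$, we have $T\ge\kk$. Split $[0,T]$ into equal intervals of length $\tau\in[\sqrt{\kk T}/2,\sqrt{\kk T}]$, and write $\|\cdot\|_{\mathcal I}$ for the normalised $L^2$-norm on an interval $\mathcal I$. Let $M:=8\mm L$. Call $\mathcal I$ \emph{good} if $\tau^{-1}\int_{\mathcal I}\|X_t\|_\infty^2dt\le M$ and the conclusion of Theorem \ref{RE} holds on $\mathcal I$ with (W1) and $\ell=x=L$. By Lemma \ref{variances}, an interval fails to be good with probability at most $e^{-L}+2\sqrt2de^{-2L}\le1/d$. So with probability at least $1-4/(\de d)$, the fraction of good intervals is at least $1-\de/4$.

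Let $\mathcal I$ be good with left endpoint $t_0$. Fix $j$ and put $v:=e_j-\nabla\Phi_j(R_{t_0}^j)$. Then $\|v\|_2\ge1$ and $\|v\|_1\le2\theta$. On $\mathcal I$ we have $\|R_t^j-R_{t_0}^j\|_\infty\le\tau\sqrt M\|Z^j\|_{\mathcal I}$, so \eqref{Lip} gives
\[
\|v^\top X-Z^j\|_{\mathcal I}\le\theta\eta\tau M\|Z^j\|_{\mathcal I}\le8q\|Z^j\|_{\mathcal I}.
\]
Moreover, $\sqrt{8L/\tau}\,\|v\|_w\le c\sqrt q$ and $(\zeta+x)/\tau\le cq/\kk$. Inequality \eqref{REineq} on $\mathcal I$, with $q^{1/4}$ in place of $\de$, now yields
\[
1\le cq^{1/4}+(1+c\sqrt q)\,\kk^{-1/2}\|Z^j\|_{\mathcal I}.
\]
Hence $\|Z^j\|_{\mathcal I}^2\ge(1-\de/4)\kk$. Summing over the good intervals gives $E_j\ge(1-\de/2)\kk T\ge\kk T/(1+\de)$.
\end{proof}

\end{document}
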